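\documentclass[10pt,nofootinbib,reprint,aps,prd]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\beal{\begin{aligned}}
\def\eeal{\end{aligned}}
\def\p{\partial}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}

\begin{document}

\title{Classification of caustic-free null hypersurfaces for superentropic black holes in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ultraspinning AdS black holes, many of which are superentropic, are known to have null hypersurface caustics (NHC) outside their event horizons. So far this has been shown for separable, axisymmetric hypersurfaces of singly rotating solutions. In this paper, we classify all caustic-free null hypersurfaces of the exterior, without assuming separability or symmetry. We treat the ultraspinning Kerr-AdS black holes in all dimensions with arbitrary remaining rotation parameters, the doubly rotating charged solution of five-dimensional minimal gauged supergravity, and the charged four-dimensional solutions. Each of them has a double null foliation $t\pm r_*(r)={\rm const}$ with no caustic outside the horizon, and we prove that its leaves are the only connected, properly immersed $C^1$ null hypersurfaces of the exterior. We also locate the caustics of the other axisymmetric null hypersurfaces that reach large radius. The exterior NHC can thus be avoided in exactly one way. This rigidity comes from the compact null direction of the conformal boundary, and it holds whether or not the black hole is superentropic.
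\end{abstract}

\maketitle

\section{Introduction}

Rotating black holes in anti-de Sitter (AdS) space are a standard testing ground for holography and for black hole thermodynamics. Cveti\v{c} et al. \cite{CGKP} conjectured that their thermodynamic volume $\mathcal{V}$ and horizon area $A$ obey the reverse isoperimetric inequality (RII)
\be
\mathcal{R}=\Big[\frac{(d-1)\mathcal{V}}{\mathcal{A}_{d-2}}\Big]^{\frac{1}{d-1}}
\Big(\frac{\mathcal{A}_{d-2}}{A}\Big)^{\frac{1}{d-2}}\ge 1\,,
\ee
where $d$ is the spacetime dimension and $\mathcal{A}_{d-2}$ is the area of the unit sphere. Solutions with $\mathcal{R}<1$ are called superentropic. The first examples \cite{HKM} were the ultraspinning black holes \cite{Gnecchi,Klemm}, in which one rotation parameter equals the AdS radius and the corresponding azimuth is rescaled and compactified. The same limit had appeared in the light-cone quantization of field theories on a plane wave \cite{MMT}. With further rotation parameters or matter fields, $\mathcal{R}$ can lie on either side of unity \cite{HKMM,KerrSen}.

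The light cones of these spacetimes behave unusually. The quasi-spherical light cones of Kerr \cite{PI} and Kerr-AdS \cite{BM} have no null hypersurface caustics (NHC) outside the horizon. Imseis, Al Balushi and Mann \cite{IBM} found that NHC appear there in the four-dimensional ultraspinning limit. Noda and Ong \cite{NO} found the same for the ultraspinning Kerr-Sen-AdS$_4$ black hole, even when it obeys the RII, while Zhang and Jiang \cite{ZJ} gave a superentropic $f(R)$ black hole without exterior NHC. Wu and Wu \cite{WW} extended the analysis to the singly rotating ultraspinning black holes of higher dimensions and of five-dimensional minimal gauged supergravity. They found NHC outside the event horizon, and also inside the Cauchy horizon when there is one.

The ultraspinning results all concern a single rotation and axisymmetric hypersurfaces obtained by separating variables, with a separation constant $\lambda>1$. They leave open whether the caustics belong to the spacetime or to this choice of hypersurfaces.

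In this paper, we settle this question. We call a connected $C^1$ null hypersurface without boundary \emph{caustic-free} if it is properly immersed in the exterior $r>r_+$, that is, if preimages of compact sets are compact. Such a hypersurface may intersect itself, but it has no singular points and no edge in the exterior. Any graph $t=\pm r_*$ is of this kind if the generalized tortoise coordinate $r_*$ is a $C^1$ solution of the eikonal equation on the whole exterior. For all the black holes of Secs.~\ref{II}--\ref{IV}, we prove the following.
\begin{itemize}
\item[(A)] There is an explicit function $r_*(r)$ of the radius alone such that the level sets of $u=t-r_*$ and of $v=t+r_*$ are caustic-free null hypersurfaces foliating the exterior.
\item[(B)] Every caustic-free null hypersurface is a level set of $u$ or of $v$.
\item[(C)] Let a smooth null hypersurface be invariant along the ultraspinning azimuth. Suppose that at some point of sufficiently large radius it is tangent to neither foliation. Then the generator through that point turns back at a radius $r_1$ and meets a caustic in $r_+<r_1/Z_d\le r\le r_1$. The constant $Z_d$ depends only on $d$.
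\end{itemize}
In (C), the required radius is uniform on compact sets of angles. Statement (B) is a Liouville theorem, analogous to the fact that entire $C^1$ solutions of the Euclidean eikonal equation are affine (see Ref.~\cite{CC}).

The paper is arranged as follows. Sec.~\ref{II} revisits the four-dimensional black holes. Secs.~\ref{III} and \ref{IV} establish (A) for the multiply rotating Kerr-AdS solutions and for the doubly rotating supergravity solution. Sec.~\ref{V} proves (B) and (C) for all of them at once, and Sec.~\ref{VI} contains our conclusions. We set the AdS radius to one and assume that there is a horizon at $r_+>0$, which may be extremal.

\section{The NHC of four-dimensional ultraspinning black holes}\label{II}

The four-dimensional metrics have the form
\be\label{g4}
\beal
ds^2={}&-\frac{\Delta_r}{\Sigma}(dt-\sin^2\theta\,d\psi)^2
+\Sigma\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\sin^2\theta}\Big)\\
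&+\frac{\sin^4\theta}{\Sigma}\big[dt-(R+1)d\psi\big]^2\,,
\eeal
\ee
where $\Sigma=R+\cos^2\theta$ and $\Delta_r=(R+1)^2-F$. The Kerr-Newman-AdS case \cite{HKM} has $R=r^2$ and $F=2mr-q^2$. The Kerr-Sen-AdS case \cite{KerrSen} has $R=r^2+2br$ with $b\ge0$, and $F=2mr$. The poles are excised, and $\psi\sim\psi+\mu$. Since $F(r_+)=(R+1)^2>0$, we have $m>0$ and $F>0$ throughout the exterior. The inverse metric is given by
\be\label{inv4}
\beal
\Sigma\,g^{-1}={}&-\frac{[(R+1)\p_t+\p_\psi]^2}{\Delta_r}+\Delta_r\p_r^2\\
&+\sin^2\theta\,\p_\theta^2+\Big(\p_t+\frac{\p_\psi}{\sin^2\theta}\Big)^2\,.
\eeal
\ee

The hypersurfaces $t\pm r_*(r,\theta)={\rm const}$ are null when
\be
\Delta_r(\p_rr_*)^2+\sin^2\theta\,(\p_\theta r_*)^2=\frac{F}{\Delta_r}\,.
\ee
The separated solutions are $\p_rr_*=Q/\Delta_r$ and $\p_\theta r_*=P/\sin^2\theta$, with
\be
Q^2=F-(\lambda-1)\Delta_r\,,\qquad P^2=(\lambda-1)\sin^2\theta\,.
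\ee
For $\lambda>1$, $Q^2$ is positive at $r_+$ and negative at large $r$. Its zero is the exterior NHC of Refs.~\cite{IBM,NO,WW}.

The endpoint $\lambda=1$ behaves differently. It gives
\be\label{r4}
r_*(r)=-\int_r^\infty\frac{\sqrt{F}}{\Delta_r}\,dr\,,
\ee
which is smooth for all $r>r_+$. Here $P=0$, but this does not signal a caustic: the generators are labeled by $\theta$, on which they stay, and not by $\lambda$. The cross sections are the surfaces of constant $t$ and $r$. Since $g_{\psi\psi}=F\sin^4\theta/\Sigma$, their area element is $\sqrt{F}\sin\theta\,d\theta\,d\psi$, which never vanishes. This proves (A) in four dimensions.

Noda and Ong \cite{NO} observed, in spacetimes with closed timelike curves, that the caustic of the smallest allowed $\lambda$ lies where the azimuthal circle is null. Outside the horizon of (\ref{g4}) this happens only at infinity, in agreement with what we have found.

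\section{Multiply rotating Kerr-AdS ultraspinning black holes in arbitrary dimensions}\label{III}

Let $N=\lfloor(d-1)/2\rfloor$ and $\epsilon=d-1-2N$. The Kerr-AdS metric \cite{GLPP} has rotation parameters $a_1,\dots,a_N$, azimuths $\phi_i$, and direction cosines $n_1,\dots,n_{N+\epsilon}$ with $\sum n_i^2=1$. We put $\Xi_i=1-a_i^2>0$. For even $d$ we set $a_{N+1}=0$, and there is no $\phi_{N+1}$. The metric is
\be\label{gK}
g=\bar g+\frac{2m}{U}\omega^2+U\Big(\frac1\Delta-\frac1V\Big)dr^2\,,
\ee
where $\Delta=V-2m$ and
\be
\beal
&V=r^{\epsilon-2}(1+r^2)\prod_{i=1}^N(r^2+a_i^2)\,,\\
&\frac UV=\frac{r^2}{1+r^2}\sum_i\frac{n_i^2}{r^2+a_i^2}\,,\quad
\omega=\sum_i\frac{n_i^2}{\Xi_i}(dt-a_id\phi_i)\,.
\eeal
\ee
The background $\bar g$ is AdS,
\be
\bar g=-y_0^2dt^2-dy_0^2+\sum_i(dy_i^2+y_i^2d\phi_i^2)\,,
\ee
with $y_i^2=(r^2+a_i^2)n_i^2/\Xi_i$ and $y_0^2=1+\sum y_i^2$. The ultraspinning black hole \cite{HKMM} is obtained by writing $\phi_1=a_1t+\Xi_1\psi$, sending $a_1\to1$, and identifying $\psi\sim\psi+\mu$. The locus $n_1=0$ is excised.

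It is convenient to use Cartesian coordinates $x\in\mathbb{R}^{d-3}$ for the remaining angles. In the $i$th rotation plane, $i\ge2$, we put $x_{(i)}=n_ie^{\mathrm{i}\phi_i}/(n_1\sqrt{\Xi_i})$. For even $d$ there is also the real coordinate $n_{N+1}/n_1$. We write $x_A$ for the real components, and $a_A,\Xi_A$ for the parameters that belong to them. Define
\be
\beal
&s=\frac1{1+r^2}\,,\qquad c_A^2=1-s\,\Xi_A=s(r^2+a_A^2)\,,\\
&D_0=\frac1{n_1^2}=1+\sum_A\Xi_Ax_A^2\,,\quad D=1+\sum_A\frac{\Xi_Ax_A^2}{c_A^2}\,.
\eeal
\ee
In the limit, $\Xi_1y_1^2\to1/z^2$ with $z^2=sD_0$. With $\xi_A=c_Ax_A$, the background becomes
\be
z^2\bar g=2dt\,d\psi-(1+z^2+|\xi|^2)dt^2+dz^2+d\xi^2\,,
\ee
which is AdS in plane-wave coordinates \cite{MMT,BHR}. In terms of $r$ and $x$, it reads
\be\label{gbar}
\beal
sD_0\,\bar g={}&2dt\,d\psi-(1+s+|x|^2)dt^2+r^2s^3D\,dr^2\\
&+\sum_Ac_A^2dx_A^2+\frac{s}{D_0}\Big(\sum_A\Xi_Ax_Adx_A\Big)^2\,.
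\eeal
\ee
We also have $U/V=r^2s^2D/D_0=\bar g_{rr}$ and
\be
D_0\,\omega=(1+|x|^2)dt-d\psi-\sum_{i\ge2}a_i|x_{(i)}|^2d\phi_i\,.
\ee

Lowering the index with (\ref{gbar}), one checks that $\bar g^{-1}\omega=-K$ and $\omega(K)=U/V$, where
\be
K=s\,\p_t+s^2\p_\psi+\sum_{i\ge2}\frac{a_i}{r^2+a_i^2}\,\p_{\phi_i}\,.
\ee
Apart from the $dr^2$ term, (\ref{gK}) is a rank-one deformation of $\bar g$. Therefore $\det g=\det\bar g$ and
\be\label{inv}
g^{-1}=\bar g^{-1}+\frac1U\Big[(\Delta-V)\p_r^2-\frac V\Delta\,\cC\Big]\,,
\ee
with $\cC=2mK^2$.

The key point is that $t$ is a null coordinate of the background: $\bar g^{-1}dt=sD_0\,\p_\psi$. It follows that
\be\label{gtt}
g^{tt}=-\frac{2mVs^2}{U\Delta}\,,\qquad g^{rr}=\frac\Delta U\,,
\ee
and the ratio of these components is independent of the angles. The existence of a horizon implies $m>0$. Hence $u=t-r_*$ and $v=t+r_*$ have null gradients for
\be\label{rstar}
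r_*(r)=-\int_r^\infty\frac{\sqrt{2mV}}{(1+r^2)\Delta}\,dr\,.
\ee
This function is smooth for $r>r_+$, so the level sets are closed embedded null hypersurfaces that foliate the exterior.

Their generators are the integral curves of $T\pm(dr_*/dr)^{-1}\p_r$, where
\be\label{T}
T=\frac{\nabla t}{g^{tt}}=\p_t+\Omega^\psi\p_\psi+\sum_{i\ge2}\Omega^i\p_{\phi_i}\,.
\ee
The coefficients $\Omega$ are smooth and invariant under the shifts of $t$, $\psi$ and $\phi_i$. Each generator thus covers all of $r_+<r<\infty$ at fixed $|x|$, and the flow preserves $d^{d-3}x\,d\psi$ and $D_0$.

The $x$ block of (\ref{gbar}) has determinant $(D/D_0)\prod c_A^2$, and $\prod c_A=s^{(d+1)/2}r^2V$. This gives $\sqrt{-g}=rUD_0^{-(d-1)/2}$. The area element of the cross sections is then
\be\label{area}
\sqrt{-g}\,\sqrt{-g^{tt}g^{rr}}=\frac{r\sqrt{2mV}}{1+r^2}\,D_0^{-(d-1)/2}\,,
\ee
which never vanishes. This proves (A) for every $d\ge4$ and all $|a_i|<1$, $i\ge2$.

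These hypersurfaces have no caustic in the interior either. Eq.~(\ref{inv}) can be written as
\be
g^{-1}=\Big[\bar g^{-1}-\frac VU(\p_r^2-K^2)\Big]
+\frac{(\Delta\p_r-VK)(\Delta\p_r+VK)}{U\Delta}\,,\nonumber
\ee
where the square bracket contains no $\p_r$. Pass to ingoing coordinates by adding $\int VK^I dr/\Delta$ to each coordinate $I=t,\psi,\phi_i$, and call the new time $\tilde t$. The last term becomes $\p_r(\Delta\p_r+2VK)/U$, which is regular for $r>0$. In these coordinates
\be
v=\tilde t-\int\frac{s\sqrt V}{\sqrt V+\sqrt{2m}}\,dr\,.
\ee
So $v$ is smooth, with nonzero gradient, through the event horizon and any Cauchy horizon, for all $r>0$. For uncharged black holes, the interior NHC of Ref.~\cite{WW} are therefore also special to $\lambda>1$.

\section{Doubly rotating charged ultraspinning black hole in five-dimensional minimal gauged supergravity}\label{IV}

We now turn to the ultraspinning limit \cite{HKMM} of the general solution of Chong, Cveti\v{c}, L\"u and Pope \cite{CCLP}. We use the notation of Sec.~\ref{III} with $d=5$, $a_2=b$, $n_1=\sin\theta$ and $n_2=\cos\theta$. Then $U=r^2+\cos^2\theta+b^2\sin^2\theta$, and the metric is
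\be\label{gC}
\beal
g={}&\bar g+\frac{2(m+bq)U-q^2}{U^2}\,\omega^2-\frac{2q}U\,\omega\nu\\
&+U\Big(\frac1\Delta-\frac1V\Big)dr^2\,.
\eeal
\ee
Here $q\neq0$ is the charge parameter, and
\be
\nu=b\sin^2\theta\,dt+\cos^2\theta\,d\phi_2\,,\quad
\Delta=V-2m+\frac{q^2+2bq}{r^2}\,.\nonumber
\ee
The case $b=0$ is the one studied in Ref.~\cite{WW}.

To invert (\ref{gC}), we introduce $\Pi=(1+r^2)(r^2+b^2)$ and
\be
\Upsilon=1+\frac{bq}\Pi\,,\qquad \hat m(r)=m+bq-\frac{q^2}{2(r^2+b^2)}\,.
\ee
Using $V=\Pi(1+r^2)/r^2$, one verifies that
\be\label{id}
\Delta=V\Upsilon^2-2\hat m\,.
\ee
From (\ref{gbar}) we find
\be
J\equiv\bar g^{-1}\nu=bs\,\p_\psi+\frac{1-b^2}{r^2+b^2}\,\p_{\phi_2}\,,
\ee
together with $\nu(K)=bU/\Pi$ and $\nu(J)=U/(r^2+b^2)-1$.

Let $E$ be the $2\times2$ coefficient matrix of the quadratic form in $(\omega,\nu)$ in (\ref{gC}). Let $G$ be the Gram matrix of $(\omega,\nu)$ with respect to $\bar g$. The relations above give
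\be
E^{-1}+G=-U\begin{pmatrix}1/V&\Upsilon/q\\ \Upsilon/q&2\hat m/q^2\end{pmatrix}\,,
\ee
whose determinant is $-U^2\Delta/(q^2V)$ by (\ref{id}). The Woodbury formula for a rank-two deformation then shows that $\det g=\det\bar g$, and that (\ref{inv}) holds with
\be
\cC=2\hat mK^2+2q\Upsilon KJ+\frac{q^2}VJ^2\,.
\ee

Since $J$ has no $t$ component, Eqs.~(\ref{gtt})--(\ref{area}) remain valid with $m$ replaced by $\hat m(r)$. By (\ref{id}), $\hat m(r_+)\ge0$, and $\hat m$ is strictly increasing. Thus $\hat m>0$ in the exterior, and $\hat m(\infty)=m+bq>0$. The tortoise coordinate
\be
r_*(r)=-\int_r^\infty\frac{\sqrt{2(m+bq)(r^2+b^2)-q^2}}{r\Delta}\,dr
\ee
is smooth for $r>r_+$, and the area element does not vanish there. This proves (A) for both rotations and any charge.

\section{The NHC of general null hypersurfaces}\label{V}

In this section we treat all the above black holes together. Put
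\be
\zeta=\frac1r\,,\qquad\rho=-r_*>0\,,\qquad\alpha=\frac{d-1}2>1\,,
\ee
so that $u=t+\rho$ and $v=t-\rho$. In four dimensions we take $x=\cot\theta$ and $D_0=1+x^2$. The exterior is $\cM=\mathbb{R}\times\cS$, with $\cS=(r_+,\infty)\times\mathbb{R}^{d-3}\times S^1$. We use only three properties.
\begin{itemize}
\item[(i)] The metric is invariant under the shifts of $t$, $\psi$ and $\phi_i$. It has no mixed components involving $r$, and $g^{tt}=-(d\rho/dr)^2g^{rr}<0$. The vector $T$ has the form (\ref{T}).
\item[(ii)] An invariant positive multiple $\cG$ of $g^{-1}$ extends smoothly to $\zeta=0$. There it is the inverse of
\be\label{bdry}
2dt\,d\psi-(1+|x|^2)dt^2+dx^2+D_0\,d\zeta^2\,.
\ee
\item[(iii)] The functions $\zeta^{-2\alpha}\cG^{tA}$ and $\zeta^{-2\alpha}(d\rho/d\zeta)^2$ are smooth up to $\zeta=0$, and the second tends to a constant $M>0$.
\end{itemize}
For the metrics of Sec.~\ref{II}, these follow from (\ref{inv4}) and (\ref{r4}) with $\cG=\Sigma\sin^2\theta\,g^{-1}$. For the others, take $\cG=g^{-1}/(sD_0)$ and note that $r^2s^3dr^2=d\zeta^2/(1+\zeta^2)^3$. Up to smooth factors, $1/(sD_0U)$ is $\zeta^{d-5}$, while $\cC$ and $\p_r^2$ are $\zeta^4$. So the last term of (\ref{inv}) contributes $\zeta^{d-1}$ times a smooth tensor to $\cG$, and (ii) and (iii) follow from (\ref{gbar}) and (\ref{rstar}).

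Below we fix $X>0$ and work at small $\zeta$ with $|x|\le X+1$. The letters $C$ and $c$ denote positive constants that depend only on $X$, the metric and the period of $\psi$. By (iii),
\be\label{rho}
\rho=\frac{\sqrt M}{\alpha+1}\,\zeta^{\alpha+1}\big[1+O(\zeta)\big]\,.
\ee

\subsection{Light rays without angular momentum}\label{VA}

Consider a null geodesic with $p_\psi=0$, normalized by $p_t=-1$. We divide $\cG$ by $\cG^{\zeta\zeta}$ and write $p_x=(p_A)$. The motion is then governed by
\be\label{H}
2H=p_\zeta^2+\kappa^{AB}p_Ap_B-2\zeta^{2\alpha}\beta^Ap_A-W(\zeta)=0\,.
\ee
Here $W=(d\rho/d\zeta)^2$, the coefficients $\kappa$ and $\beta$ are smooth, and $\kappa$ is positive definite. The constraint gives
\be\label{pb}
|p_x|\le C\zeta^\alpha\,,\qquad p_\zeta^2\le M\zeta^{2\alpha}(1+C\zeta)\,.
\ee
With a dot for the derivative along the Hamiltonian parameter $\sigma$, we obtain $\dot t=W+\zeta^{2\alpha}\beta^Ap_A>0$ and
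\be\label{eom}
\beal
&\dot\zeta=p_\zeta\,,&&\dot p_\zeta=\alpha M\zeta^{2\alpha-1}\big[1+O(\zeta)\big]\,,\\
&|\dot x|\le C(|p_x|+\zeta^{2\alpha})\,,\quad&&|\dot p_x|\le C\zeta^\alpha|p_x|\,.
\eeal
\ee
In particular, $\zeta$ is strictly convex in $\sigma$. Moreover,
\be
\frac d{d\sigma}\big(\zeta^{1-\alpha}p_\zeta\big)\ge M\zeta^\alpha\big[\alpha-(\alpha-1)-C\zeta\big]\ge\frac M2\zeta^\alpha\,,
\ee
while $|\zeta^{1-\alpha}p_\zeta|\le C\zeta$. Hence, for small $\eta$, every segment contained in $\zeta\le\eta$ satisfies
\be\label{int}
\int\zeta^\alpha d\sigma\le C\eta\,.
\ee

Let the geodesic pass through a point with $\zeta<\eta$ and $|x|\le X$. By (\ref{pb}), (\ref{eom}) and (\ref{int}), as long as $\zeta\le\eta$ it stays in $|x|<X+1$, and $|p_x|$ changes by at most a factor of two. There are two cases.

If $p_x=0$, then $p=-du$ or $p=-dv$, and the geodesic is one of the generators found above. We call it \emph{radial}.

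If $p_x\ne0$, then (\ref{pb}) bounds $\zeta$ away from zero. By (\ref{int}), the geodesic reaches $\zeta=\eta$ at finite $\sigma$ in both directions. In between it has a unique turning point $\zeta=\zeta_1$. Since $u$ and $v$ are nondecreasing along future causal curves, the time spent on this arc obeys
\be\label{dt}
\delta t\ge2\rho(\eta)-2\rho(\zeta_1)\,.
\ee

The transverse displacement along the arc is small. By (\ref{int}), the segment with $\zeta\le\sqrt{\zeta_1\eta}$ contributes at most $C\sqrt{\zeta_1\eta}$. On the rest of the arc, $|p_x|\le C\zeta_1^\alpha\le C(\zeta_1/\eta)^{1/2}\zeta^\alpha$ and $\zeta^{2\alpha}\le\eta^\alpha\zeta^\alpha$. Using (\ref{int}) again, we find
\be\label{dx}
|\delta x|\le C\eta\big[(\zeta_1/\eta)^{1/2}+\eta^\alpha\big]\,.
\ee
Thus a nonradial ray that comes very close to infinity returns to almost the same $x$, but only after a definite time.

\subsection{Caustics of axisymmetric hypersurfaces}\label{VB}

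The generators of a null hypersurface invariant under $\p_\psi$ have $p_\psi=0$. They project to null geodesics of the quotient by the spacelike circle $\psi$, whose inverse metric is the $(t,\zeta,x)$ block of $g^{-1}$. The area element of the hypersurface is $\sqrt{g_{\psi\psi}}$ times that of its projection. It therefore suffices to find a focal point in the quotient, and we may use any conformal frame.

Let $\gamma$ be a nonradial generator with turning point $(t_1,\zeta_1,x_1)$. We rescale by
\be
\zeta=\zeta_1Z\,,\quad x=x_1+\zeta_1\Lambda Y\,,\quad t=t_1+\sqrt M\zeta_1^{\alpha+1}\tau\,,
\ee
where $\Lambda\Lambda^T=\kappa(0,x_1)$. The inverse metric underlying (\ref{H}), multiplied by $\zeta_1^2$, tends to $\p_Z^2+\p_Y^2-Z^{2\alpha}\p_\tau^2$ as $\zeta_1\to0$; the term with $\beta$ is $O(\zeta_1^\alpha)$. The convergence is smooth on compact subsets of $Z>0$ and uniform for $|x_1|\le X+1$. After a conformal rescaling by a power of $Z$, the limit metric is
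\be
-d\tau^2+Z^{2\alpha}(dZ^2+dY^2)\,.
\ee

Up to a rotation of $Y$, the geodesic $\gamma$ converges to the geodesic of the totally geodesic $(Z,Y^1)$ plane that turns at $Z=1$. This limit stays in $Z\ge1$, is symmetric in its arc length $\tau$, and exists for all $\tau$. The Gauss curvature of the plane is
\be
\mathcal{K}=\alpha Z^{-2\alpha-2}>0\,.
\ee
The solution of $\chi_0''+\mathcal{K}\chi_0=0$ with $\chi_0(0)=1$ and $\chi_0'(0)=0$ is strictly concave while it is positive. It therefore vanishes at some $\pm\tau_0$. On a slightly longer interval there is then a function $\chi$, zero at both ends, with $\int(\chi'^2-\mathcal{K}\chi^2)\,d\tau<0$. On this interval $Z<Z_d$, for a number $Z_d$ that depends only on $\alpha$.

By continuity, for small $\zeta_1$ we also have
\be\label{index}
\int(\chi'^2-R_{ee}\chi^2)<0
\ee
along an affinely parametrized segment of $\gamma$ with $Z\le Z_d$. Here $R_{ee}$ is the tidal curvature of the rescaled metric, in the direction of a parallel unit screen vector $e$ that tends to the normal in the plane.

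Suppose that this segment contains no focal point. Then the null second fundamental form $B$ is finite and symmetric on it, and $B'+B^2+R=0$. The component $B_{ee}$ satisfies $B_{ee}'+B_{ee}^2+R_{ee}\le0$. An integration by parts gives
\be
\int(\chi'^2-R_{ee}\chi^2)\ge\int(\chi'-B_{ee}\chi)^2\ge0\,,
\ee
which contradicts (\ref{index}). Hence the area element vanishes somewhere in $\zeta_1\le\zeta\le Z_d\zeta_1$. Together with Sec.~\ref{VA}, this proves (C) with $r_1=1/\zeta_1$.

\subsection{Null hypersurfaces near infinity}\label{VC}

We now drop the axisymmetry. We use the following standard fact. If a $C^1$ null hypersurface is closed and achronal in a spacetime, it contains the inextendible null geodesic tangent to it at each of its points. Indeed, its null direction field has local integral curves by Peano's theorem. A causal curve in an achronal set is a null geodesic \cite{HE}, and closedness allows one to continue it.

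Let $S(\zeta,x,\psi)$ be a $C^1$ function on $0<\zeta<\zeta_0$, $|x|<X+2$, periodic in $\psi$, such that $d(t-S)$ is null. The function $t-S$ is strictly monotonic along timelike curves, so the graph $t=S$ is achronal in this region. Its generators are thus null geodesics with $p=-dt+dS$. In particular, $p_\psi=\p_\psi S$.

The eikonal equation reads
\be
\cG^{ab}\p_aS\,\p_bS=2\cG^{t\psi}\p_\psi S+2\cG^{tA}\p_AS-\cG^{tt}\,,
\ee
where $a,b$ run over $\zeta,x,\psi$. For small $\zeta$, the matrix $\cG^{ab}$ is uniformly positive and $\cG^{t\psi}$ is close to one. Also $\cG^{tA}$ and $\cG^{tt}$ are $O(\zeta^{2\alpha})$. Therefore
\be\label{key}
c\,|dS|^2\le2\cG^{t\psi}\p_\psi S+C\zeta^{2\alpha}\,.
\ee

This inequality has two consequences. First, $\p_\psi S\ge-C\zeta^{2\alpha}$, and periodicity gives
\be\label{osc}
\max_\psi S-\min_\psi S\le C\zeta^{2\alpha}\,.
\ee
Second, let $\bar S$ be the average of $S$ over $\psi$. Averaging (\ref{key}) removes the term linear in $\p_\psi S$, so $|d\bar S|\le C\zeta^\alpha$. Combining the two, we get
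\be\label{lip}
|S(\zeta,x,\psi)-S(\zeta,x',\psi')|\le C\zeta^\alpha|x-x'|+C\zeta^{2\alpha}\,.
\ee
They also show that $S$ tends uniformly to a constant $t_0$ as $\zeta\to0$.

Consider a nonradial generator with $p_\psi=0$ through a point with $\zeta<\eta$ and $|x|\le X$. Both ends of its arc lie on the graph at $\zeta=\eta$. From (\ref{dt}), (\ref{dx}) and (\ref{lip}),
\be
2\rho(\eta)-2\rho(\zeta_1)\le C\eta^{\alpha+1}(\zeta_1/\eta)^{1/2}+C\eta^{2\alpha}\,.
\ee
Since $2\alpha>\alpha+1$, Eq.~(\ref{rho}) lets us fix $\eta<\zeta_0$ so small that the last term is below $\rho(\eta)$. The inequality then fails for all $\zeta_1$ below some $\eta_1>0$.

It follows that the generator is radial at every point with $\zeta<\eta_1$, $|x|\le X$ and $\p_\psi S=0$. Along it, $u$ or $v$ is constant and $|x|$ is fixed. Following it to $\zeta\to0$ shows that $S=t_0\pm\rho$ at such a point.

This applies to the maximum and the minimum of $S$ on each $\psi$ circle. They are therefore equal, or they differ by $2\rho$. For small $\zeta$, the second option contradicts (\ref{osc}) and (\ref{rho}). By continuity the sign is the same everywhere, and we conclude that
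\be\label{local}
S=t_0+\rho\qquad\text{or}\qquad S=t_0-\rho
\ee
for $|x|\le X$ and all sufficiently small $\zeta$.

\subsection{The global classification}\label{VD}

Let $\cH$ be a caustic-free null hypersurface. We first show that it is a graph over a covering of $\cS$.

The timelike vector $T$ is complete. In coordinates $(t,y)$ comoving with it, $y\in\cS$, the metric is $dt^2/g^{tt}+h_t$. The flow of $T$ shifts the azimuths by $t\Omega$, and $\Omega$ is constant along each orbit. So $h_t\le C(1+|t|)^2h_0$ over each compact subset of $\cS$, with $C$ now depending on that subset.

The projection $\cH\to\cS$ is a local diffeomorphism, because $T$ is transverse to $\cH$. The lift to $\cH$ of a smooth compact path $y(\sigma)$ is nowhere timelike. Hence
\be
\Big|\frac{dt}{d\sigma}\Big|\le\sqrt{-g^{tt}}\,\Big|\frac{dy}{d\sigma}\Big|_{h_t}\le C(1+|t|)\,,
\ee
and $t$ stays bounded along the lift. By properness, the lift extends over the whole path. The pullback to $\cH$ of a complete Riemannian metric on $\cS$ is thus complete, so the projection is a covering map.

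Since $\pi_1(\cS)=\mathbb{Z}$, the hypersurface $\cH$ is a graph $t=f(y)$ in the spacetime $\cM_k$ where $\psi$ has period $k\mu$, for some $1\le k\le\infty$. This graph is closed. It is also achronal, since future timelike curves can cross it only in the direction of increasing $t-f$.

Next we exclude $k=\infty$, the case of a hypersurface that winds like a helicoid. By (ii), we can choose $\zeta_0$ so that $\p_t$ is timelike for $x=0$ and $0\le\zeta\le\zeta_0$ in the compactified metric. If $k=\infty$, an orbit of $T$ at $x=0$, $\zeta=\zeta_0$ has infinitely many preimages in $\cH$. By properness, $t$ is unbounded on them. So the graph in $\cM_\infty$ contains pairs of points with $x=0$ and $\zeta=\zeta_0$ whose time difference is arbitrarily large.

We join such a pair by a timelike curve, using the focusing property of plane waves \cite{MR}. There is a fixed time within which a timelike curve of constant $\psi$ at $x=0$ can run from $\zeta_0$ to $0$, or back. On the boundary, take $0\le t\le2\pi$ and
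\be
x_1=x_0\sin\frac t2\,,\qquad2\frac{d\psi}{dt}=1+x_1^2-\Big(\frac{dx_1}{dt}\Big)^2-w\,,
\ee
with $w>0$ and the other components of $x$ zero. Its tangent has squared norm $-w$ in (\ref{bdry}). Its total shift in $\psi$ is $\pi(1-w)+3\pi x_0^2/8$, which takes every real value as $x_0$ and $w$ vary.

Thus any two of our points with a large enough time difference are joined by a piecewise timelike curve in the compactified spacetime, whatever their values of $\psi$. Replace $\zeta$ along this curve by $\zeta+\delta(1-\zeta/\zeta_0)$. For small $\delta>0$ the curve remains timelike, keeps its endpoints, and lies in $\cM_\infty$. This contradicts achronality, so $k$ is finite.

Finally, fix $X$. For small $\zeta$ and $|x|<X+2$, the vector $\p_t$ is timelike. Each of its orbits projects to a compact set of $y$, on which $f$ is bounded. So the orbit meets the graph exactly once, and transversally. In this region $\cH$ is therefore of the form $t=S(\zeta,x,\psi)$, and Sec.~\ref{VC} applies with period $k\mu$.

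By (\ref{local}), $\cH$ agrees near infinity with a level set of $u$ or $v$ over the ball $|x|\le X$. Comparing at $x=0$ shows that this level set does not depend on $X$. Each of its generators runs to infinity at fixed $|x|$, so it enters the region of agreement and is contained in $\cH$. Hence $\cH$ contains the whole level set. Both meet every orbit of $T$ in $\cM_k$ exactly once, so they coincide. This proves (B).

The proof is unchanged if $r_+$ is replaced by any larger radius. The classification therefore also holds in each region $r>r_0\ge r_+$.

\section{Conclusions}\label{VI}

We have determined all caustic-free null hypersurfaces outside ultraspinning black holes. Our results cover the Kerr-AdS solutions in every dimension with arbitrary remaining rotations, the doubly rotating charged solution of minimal gauged supergravity, and the Kerr-Newman-AdS$_4$ and Kerr-Sen-AdS$_4$ solutions. In each case the exterior has exactly one caustic-free double null foliation, and its tortoise coordinate is purely radial. The exterior NHC of Refs.~\cite{IBM,NO,WW} are thus avoidable, but no other null hypersurface can be continued regularly throughout the exterior.

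For axisymmetric hypersurfaces, we have also shown that every nonradial generator reaching far enough meets a caustic within a fixed factor of its turning radius. For hypersurfaces without this symmetry, (B) excludes a regular continuation but does not locate the point where it fails.

The thermodynamic volume plays no role in the proof. The ingredients are the compact null circle of the plane-wave boundary and the positive constant $M$, which makes this circle spacelike in the bulk. Compactness is essential for (\ref{local}). If $\psi$ were not periodic, the boundary surface $t=L\psi$ with $0<L<2$ would be spacelike near $x=0$, and it would emit a regular nonradial null hypersurface. The classification is the same on both sides of $\mathcal{R}=1$, so within these families the NHC reflect the ultraspinning boundary and cannot detect superentropy.

\end{document}
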